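# Logarithmic stiffening of the anharmonic Larkin model in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-dimensional elastic interface of size $L$ under quenched uncorrelated random forces, with an elastic energy density containing a harmonic term and a term $|\nabla u|^{2n}$, $n\ge2$. Power counting makes the second term marginal and gives the exponents $\zeta=1$ and $z=2$. We prove that this term in fact dominates. As $L\to\infty$, the interface follows the harmonic Larkin model with the same forces and an elastic constant $c_L\propto(\ln L)^{\theta}$, where $\theta=(n-1)/(2n-1)$. The stationary width therefore grows as $L/(\ln L)^\theta$, and the relaxation time as $L^2/(\ln L)^\theta$. We obtain the exact amplitudes and the scaling function. They do not depend on the bare harmonic constant, which may vanish.

## I. INTRODUCTION

Domain walls, contact lines and vortex lattices are commonly described as elastic manifolds whose shape results from a competition between stiffness and disorder. At short scales the pinning force can be taken independent of the displacement. With harmonic elasticity this gives the linear Larkin model (LM) [1]. In internal dimension $d<4$, its width grows as $W\sim L^\zeta$ with $\zeta=(4-d)/2$, and its relaxation time as $L^z$ with $z=2$.

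Purrello, Iguain and Kolton [2] added a term of order $2n$ in the slope to the energy, defining the anharmonic Larkin model (ALM). By power counting they predicted
$$\zeta=\frac{4n-d}{4n-2},\qquad z=\zeta+\frac d2,\tag{1}$$
and they confirmed these values numerically for $d=1$. The line is now well understood: Bernard *et al.* [3] have also derived its spectral exponent, $\zeta_s=\zeta+1/4$.

For $d=2$ power counting is inconclusive. Equation (1) returns the LM exponents for every $n$, and the crossover length of Ref. [2] becomes singular. From a scaling analysis, Alés and López [4] concluded that the harmonic term controls long wavelengths whenever $d>1$. Dario, Harel and Peled [5] proved that $W$ is of order $L$ in $d=2$ if the second derivative of the energy density lies between two positive constants. This hypothesis excludes the ALM.

The closest earlier result is due to Armegioiu, Goldman, Grotto and Trevisan [6]. Motivated by random matching, they found the leading asymptotics of the mean ground-state *energy* of the purely anharmonic planar problem, in the continuum with a cutoff. The flow equation and the constant $K_n$ used below are theirs. The leading energy does not determine the width, however. The longest wavelengths, which dominate $W$, carry only a fraction of order $1/\ln L$ of it.

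In this work we determine the large-scale shape of the $d=2$ interface and its relaxation. We prove that Eq. (1) acquires logarithmic corrections with an $n$-dependent exponent, compute the amplitudes, and show that the limiting interface is Gaussian. The anharmonic term dominates however small its coefficient is, contrary to the conclusion of Ref. [4] for this dimension.

Section II defines the model. Section III gives a heuristic argument and states the theorem. Section IV proves it, first for the static solution and then for the dynamics. Section V discusses consequences, and Sec. VI concludes. The Appendix contains the estimates on the flow equation.

## II. MODEL AND OBSERVABLES

We work on the periodic lattice $(\mathbb Z/L\mathbb Z)^2$. Let $\nabla_iu(x)=u(x+e_i)-u(x)$, and let $\nabla^*$ be the adjoint of $\nabla$, which is minus the divergence. The energy density is $V(\nabla u)$, with
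$$V(\xi)=\frac{c_2}{2}|\xi|^2+\frac{c_{2n}}{2n}|\xi|^{2n},$$
where $c_2\ge0$, $c_{2n}>0$ and $n\ge2$ is an integer. The interface starts flat and obeys
$$\partial_tu=-\nabla^*DV(\nabla u)+f,\qquad u(0)=0.\tag{2}$$
The forces $f(x)$ are independent centered Gaussians of variance $\kappa^2$, from which we subtract the spatial mean. This places us in the center-of-mass frame. As $t\to\infty$, $u(t)$ tends to the ground state $u_\infty$.

We write $\langle\cdot\rangle$ for the spatial average, $\|u\|^2=\langle|u|^2\rangle$, and $\mathbb E$ for the disorder average. The width is $W^2(L,t)=\mathbb E\|u(t)\|^2$. The structure factor is $S(q,t)=\mathbb E|\hat u(q,t)|^2$, where $\hat u=L^{-1}\sum_xu(x)e^{-iqx}$. Two exponents appear throughout:
$$\theta=\frac{n-1}{2n-1},\qquad\alpha=\frac{2n}{2n-1}=2-2\theta .$$

## III. SCALING ARGUMENTS

The next two paragraphs are heuristic, and the proof does not rely on them.

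In the ground state the stress $\sigma=DV(\nabla u)$ satisfies $\nabla^*\sigma=f$, whatever the elasticity. In two dimensions every decade of wavelengths then adds a comparable variance to $\sigma$, so $|\sigma|^2\sim\kappa^2\ln L$. The local stiffness $D^2V\sim|\sigma|^{2\theta}$ should thus grow as $(\ln L)^\theta$.

To find the amplitude, let $v(s,X)$ be the complementary energy density of a patch of size $e^s$ under mean stress $X$. Forces in the next shell $ds$ act on a linear medium of compliance $B=D^2v$. They add a stress of covariance $(\kappa^2/4\pi)\Sigma_0(B)\,ds$, where
$$\Sigma_0(B)=\sqrt{\det B}\;B^{-1}.$$
Averaging over this stress gives the Monge–Ampère flow of Ref. [6], $\partial_sv=(\kappa^2/4\pi)\sqrt{\det D^2v}$. The interface as a whole should have compliance $D^2v(\ln L,0)$.

The self-similar solution of the flow has a radial profile $\phi$ satisfying
$$\alpha\phi-r\phi'=\sqrt{\phi''\phi'/r},\quad\phi'(0)=0,\quad\phi''(0)=\alpha\phi(0)>0,\quad\lim_{r\to\infty}r^{-\alpha}\phi=1.\tag{3}$$
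Reference [6] proves that Eq. (3) has a unique strictly convex $C^2$ solution, and that $K_n\equiv\phi(0)$ obeys
$$(n!)^{-1/(2n-1)}\le K_n<\Gamma(1+\alpha/2).\tag{4}$$
For example, $0.79<K_2<0.91$. We can now state our result.

**Theorem.** *Fix $n\ge2$, $c_2\ge0$, $c_{2n}>0$ and $\kappa>0$, and set*
$$c_L=\frac{c_{2n}^{1/(2n-1)}}{K_n}\left(\frac{\kappa^2\ln L}{2\pi}\right)^{\theta}.\tag{5}$$
*Let $U$ solve the harmonic equation $\partial_tU=-c_L\nabla^*\nabla U+f$, $U(0)=0$, with the same forces as Eq. (2). Then, as $L\to\infty$,*
$$\mathbb E\,\sup_{t\ge0}\|u(t)-U(t)\|^2=o\!\left(L^2/c_L^2\right).\tag{6}$$

Solving the linear equation by Fourier transform, we obtain, uniformly in $t$,
$$W^2(L,t)=\frac{\kappa^2L^2}{c_L^2}\left[\sum_{k\in\mathbb Z^2\setminus0}\frac{\big(1-e^{-4\pi^2|k|^2c_Lt/L^2}\big)^2}{(2\pi|k|)^4}+o(1)\right].\tag{7}$$
In particular, with $\mathsf G$ denoting Catalan's constant,
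$$W^2(L,\infty)\simeq\frac{\mathsf G\,K_n^2\,\kappa^2}{24\pi^2\,c_{2n}^{2/(2n-1)}}\;L^2\left(\frac{2\pi}{\kappa^2\ln L}\right)^{2\theta}.\tag{8}$$
Each mode $q=2\pi k/L$ with $k$ fixed is asymptotically Gaussian, with $S(q,\infty)\simeq\kappa^2/(c_L^2|q|^4)$.

## IV. EXACT RESULTS FOR $d=2$

We build an approximate ground state scale by scale and use it to show that the true local stiffness is rarely small. We then show that the response to long wavelengths is that of a homogeneous medium.

The construction adapts the Itô-calculus proxies introduced for a linear drift-diffusion problem in Refs. [7,8]. The comparison of nearby solutions is in the spirit of Ref. [9]. Lemmas 2 and 5 are modeled on reverse Hölder and weighted martingale inequalities [10], and the last step is a standard two-scale expansion [11].

By rescaling $u$ and $t$ we take $\kappa^2=4\pi$ and $c_{2n}=1$, so that $c_L=(2\ln L)^\theta/K_n$. Positive constants $c,C$ do not depend on $L$, and $\asymp$ means equality up to such constants. We write $|\xi|_A^2=\xi\cdot A\xi$.

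It is convenient to regularize the energy at small slopes. If $c_2>0$, let $V_1=V$. If $c_2=0$, let $DV_1(\xi)=\mathsf m(|\xi|)\xi$. Here $\mathsf m(r)$ is smooth, is a positive constant near $0$, equals $r^{2n-2}$ for $r\ge1$, and satisfies $0\le r\mathsf m'/\mathsf m\le2n-2$. In both cases
$$[DV(\xi')-DV_1(\xi)]\cdot(\xi'-\xi)\ge c(1+|\xi|)^{2n-2}|\xi'-\xi|^2-C\,\mathbf 1_{|\xi|\le1}.\tag{9}$$
This is the usual strong monotonicity of $DV$, except when $c_2=0$ and $|\xi|\le1$. In that case the left side is at least $c|\xi'-\xi|^{2n}-C|\xi'-\xi|$, which suffices.

Let $\bar u$ be the ground state for $V_1$, let $\sigma=DV_1(\nabla\bar u)$, and let $V_1^*$ be the Legendre transform of $V_1$.

### A. Static solution

#### 1. Flow of the elastic energy

Put $r=|X|$, $R=(1+s+r^2)^{1/2}$ and $\Lambda=\sqrt{2n-1}$. The following lemma is proved in the Appendix.

**Lemma 1.** *The problem $\partial_sv=\sqrt{\det D^2v}$, $v(0,\cdot)=V_1^*$, has a smooth radial solution with*
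$$D^2v\asymp R^{-2\theta}I,\qquad|D^3v|\le CR^{-2\theta-1},\qquad|D^4v|\le CR^{-2\theta-2}.$$
*The ratio $\omega=rv_{rr}/v_r$ lies in $[\Lambda^{-2},1]$, and $D^2v(s,0)=[K_n+o(1)](2s)^{-\theta}I$ as $s\to\infty$.*

Let $\mathcal L=\frac12\Sigma_0(D^2v):D^2$ and $h=\partial_sv\asymp R^{-2\theta}$. Differentiating the flow gives $\partial_sDv=\mathcal LDv$ and $\partial_sh=\mathcal Lh$. We need a supersolution slightly more singular than $h$.

**Lemma 2.** *There exist $\gamma\in(\theta,1)$ and a smooth function $g\asymp R^{-2\gamma}$ on $s\ge1$ such that $|Dg|\le Cg/R$, $|D^2g|\le Cg/R^2$ and $(\partial_s-\mathcal L)g\ge cg/R^2$.*

*Proof.* Choose $C_1$ with $|\Sigma_0Dh|\le C_1h/R$. Let $\varrho=r^2/s$ and $\Psi=1+\int_\varrho^\infty G$, with $G>0$ to be chosen. The matrix $\Sigma_0$ has trace at least $2$ and radial eigenvalue $\omega^{-1/2}\in[1,\Lambda]$. Hence
$$(\partial_s-\mathcal L)(h\Psi)\ge\frac{hG}{s}\left[\varrho+2+\frac{2\varrho G'}{\sqrt\omega\,G}-2C_1\min(1,\sqrt\varrho)\right].$$

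Set $\varrho_0=8\Lambda+4C_1$. Take $G$ smooth, with $G'/G=C_1^2$ on $[0,\varrho_0]$ and $\varrho G'/G\ge-2$ everywhere, with equality for $\varrho\ge\varrho_0+1$. For $\varrho\le\varrho_0$, the inequality $2C_1\sqrt\varrho\le1+C_1^2\varrho$ shows that the bracket is at least $1+\varrho$. For $\varrho\ge\varrho_0$ it is at least $2+\varrho/2$.

Since $G\asymp(1+\varrho)^{-2}$, we get $(\partial_s-\mathcal L)(h\Psi)\ge ch/R^2$. We also have $\Psi\asymp1$, $|D\Psi|\le C/R$ and $|D^2\Psi|\le C/R^2$. Therefore $g=h\Psi R^{-2\epsilon}$ satisfies $(\partial_s-\mathcal L)g\ge(c-C\epsilon)g/R^2$. Take $\epsilon>0$ small and $\gamma=\theta+\epsilon$. ∎

From now on we fix
$$\eta=\frac{\gamma-\theta}{20n},\qquad s_0=(\ln L)^\eta,\qquad\tau=\ln L-s_0 .$$
A random variable is *negligible* if each of its moments decays faster than every power of $\tau$. An event is negligible if its indicator is. We write $Z\prec Z'$ if the event $|Z|>\tau^\epsilon Z'$ is negligible for every $\epsilon>0$.

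The trial stresses and slopes constructed below are stationary in $x$, and their moments are bounded by powers of $\tau$. By Hölder's inequality, sites where a negligible event occurs contribute negligibly to their spatial averages.

#### 2. Trial configuration

Let $\psi$ be smooth and supported in $[1,2]$, with $\int\psi^2\,dr/r=4\pi$. Let $\mathsf d(q)=(e^{iq_1}-1,e^{iq_2}-1)$. For a positive matrix $B$ and $s\in[s_0,\tau]$, define
$$H_s(x;B)=\frac1{L^2}\sum_q\frac{\psi(e^s|q|)\,e^{iqx}}{\mathsf d^\dagger B^{-1}\mathsf d},\qquad J_s=B^{-1}\nabla H_s .$$
These are the displacement and stress that one shell of forces produces in a linear medium. The divergence $\nabla^*J_s$ has Fourier multiplier $\psi(e^s|q|)$, *independently of $B$*.

Put $\ell=e^s$ and $\rho_s(x)=\ell^{-1}(1+|x|/\ell)^{-10}$. Since the multipliers are smooth, for $B$ of bounded eigenvalue ratio we have
$$|J_s|+\ell|\nabla J_s|+|B||\partial_BJ_s|+\frac{|H_s|}{\ell|B|}\le C\rho_s.\tag{10}$$
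Parseval's identity gives
$$\sum_xJ_s\otimes J_s=\Sigma_0(B)+O(e^{-s_0}).\tag{11}$$
Indeed, replacing $\mathsf d$ by $iq$ and the sum by an integral costs $O(1/\ell+\ell/L)$. The remaining integral over unit vectors $e$ is $\oint e\otimes e\,(e\cdot B^{-1}e)^{-2}=\pi\sqrt{\det B}\,B$.

We now add the shells from long to short wavelengths. The parameter $s$ decreases from $\tau$ to $s_0$, and $|ds|$ is the Itô time element. Let $\beta_s(y)$ be independent Brownian motions, and let $\mathbb E_s$ denote the expectation conditioned on the scales above $s$. Define
$$dX_s(x)=\sum_yJ_s\big(x-y;B_s(y)\big)\,d\beta_s(y),\qquad d\tilde u_s(x)=\sum_yH_s\big(x-y;B_s(y)\big)\,d\beta_s(y),\tag{12}$$
where $B_s(y)=D^2v(s,X_s(y))$. The initial values are $\tilde u_\tau=0$ and a constant $X_\tau=p$ with $|p|\le\tau^{1/4}$. We take $p=0$ unless a superscript $p$ is shown. The coefficients are Lipschitz, so the solution exists and is unique. Write $R_s=R(s,X_s)$.

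The field $\nabla^*X_{s_0}$ is Gaussian. Its spectral density is at most $4\pi$, and it equals $4\pi$ for $2e^{s_0}/L\le|q|\le e^{-s_0}$. We can therefore realize the forces as
$$f=\nabla^*(X_{s_0}+X^{\rm rem}),\tag{13}$$
where $X^{\rm rem}$ is an independent stationary Gaussian gradient field of variance $O(s_0)$.

**Lemma 3.** *For $s\in[s_0,\tau]$, the error in the stress–slope relation satisfies*
$$E_s^p\equiv Dv(\tau,p)+\nabla\tilde u_s^p-Dv(s,X_s^p)\prec(R_s^p)^{-2\theta}.\tag{14}$$
*Moreover, up to negligible additive terms,*
$$\mathbb E_sR_{s_0}^{-2\gamma}\le CR_s^{-2\gamma},\qquad\langle R_{s_0}^{-2\gamma}\rangle\le C\tau^{-\gamma}.\tag{15}$$

*Proof.* We omit the superscript $p$. The covariance rate $\Sigma_s(x)$ of $X_s(x)$ is bounded. For $s\le s'$, the Burkholder–Davis–Gundy (BDG) inequality gives
$$\mathbb E_{s'}|X_s-X_{s'}|^m\le C_m\,s'^{\,m/2},\qquad\mathbb E_{s'}R_s^m\le C_mR_{s'}^m.\tag{16}$$
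By BDG and the bound on $\nabla J$, the $L^m$ norm of $X_s(x)-X_s(y)$ is at most $C_m|x-y|/\ell$. Thus
$$\Omega_s(x)=\sum_y\rho_s(x-y)^2\big(1+|X_s(x)-X_s(y)|\big)^6$$
has bounded moments. Since $R(s,X)\le R(s,X')(1+|X-X'|)$, Lemma 1 and Eqs. (10) and (11) yield
$$\sum_y\rho_s(x-y)^2|B_s(y)-B_s(x)|^2\le\frac{C\Omega_s}{R_s^{4\theta+2}},\qquad|\Sigma_s-\Sigma_0(B_s)|\le\frac{C\Omega_s}{R_s}+Ce^{-s_0}.\tag{17}$$

We have $E_\tau=0$. Itô's formula, together with $\nabla H=BJ$ and $\partial_sDv=\mathcal LDv$, gives
$$dE_s(x)=\sum_y[B_s(y)-B_s(x)]\,J_s\big(x-y;B_s(y)\big)\,d\beta_s(y)-\tfrac12D^3v:[\Sigma_s-\Sigma_0(B_s)]\,|ds| .$$
Let $M$ be the martingale part of $E_s$ and $[M]$ its quadratic variation. Use Eqs. (16) and (17) and $R_{s'}^{-2}\le1/s'$. Then both $R_s^{4\theta}[M]$ and $R_s^{2\theta}$ times the integrated drift have $L^m$ norms at most $C_m\int_s^\tau ds'/s'+o(1)=O(\ln\tau)$.

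Next apply the exponential inequality $\mathbb P(|M|>y\sqrt b,\ [M]\le b)\le4e^{-y^2/4}$ to the $O(\ln\tau)$ dyadic values of $b$ in $[\tau^{-2},C\tau]$. It gives $M\prec[M]^{1/2}+\tau^{-1}$. Since $R_s\prec\sqrt\tau$, Eq. (14) follows.

By Lemma 2, the drift of $g(s,X_s)$ is at most $(-c+C|\Sigma_s-\Sigma_0|)g/R_s^2$. It is bounded, and by Eq. (17) and $R_s^2\ge s_0$ it is positive only on a negligible event. This proves the first bound in Eq. (15).

Finally, $\sum_x\rho_s\le C\ell$, so the martingale part of $\langle g(s,X_s)\rangle$ has variance rate at most $C\ell^2/L^2\le Ce^{-2s_0}$. It is negligible, which proves the second bound. ∎

#### 3. Local stiffness of the ground state

Define the normalized stiffness of the true solution by
$$A=D^2V_1(\nabla\bar u)/c_L\asymp\tau^{-\theta}(1+|\sigma|)^{2\theta}I .$$
In particular $|A^{-1}|\le Cc_L$. The main difficulty is to exclude soft regions, where $\sigma$ is small, that could act as hinges.

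**Lemma 4.**

(i) *Outside a negligible event, $\langle|A^{-1}|^{1+\eta}\rangle\le C$.*

(ii) *$\mathbb E|A|^{1+\eta}\le C$.*

(iii) *At a given site, $A^{-1}-c_LB_{s_0}\to0$ in probability.*

*Proof.* Write $X,R,\tilde u$ for the fields at $s_0$, and let $e=\nabla\tilde u-DV_1^*(X)$. By Lemma 1,
$$|Dv(s_0,X)-DV_1^*(X)|\le C\int_0^{s_0}R(s,X)^{-2\theta-1}ds\le C\sqrt{s_0}\,R^{-2\theta}.$$
With Eq. (14), this shows that $Z\equiv\sqrt{s_0}+|X^{\rm rem}|+R^{2\theta}|e|\prec\sqrt{s_0}$.

Put $y=|\sigma-X|$ and $\mathcal D=DV_1^*(\sigma)-DV_1^*(X)$. By Eq. (13), $\sigma-X-X^{\rm rem}$ is divergence free. Also $\mathcal D-e=\nabla(\bar u-\tilde u)$ is a gradient. Hence
$$\big\langle(\sigma-X-X^{\rm rem})\cdot(\mathcal D-e)\big\rangle=0.\tag{18}$$

Using $D^2V_1^*(X)\asymp(1+|X|)^{-2\theta}I$, $2\theta<1$ and $R\le CZ(1+|X|)$, we find
$$(\sigma-X)\cdot\mathcal D\ge\frac{cy^2}{(R+y)^{2\theta}},\qquad|\mathcal D|\le\frac{CZy}{(R+y)^{2\theta}},\qquad|e|\le\frac{Z(1+y)^{2\theta}}{(R+y)^{2\theta}} .$$
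The integrand of Eq. (18) is thus at least $(R+y)^{-2\theta}[cy^2-CZ^2(1+y)^{1+2\theta}]$. Let $\Phi=y^2(R+y)^{-2\theta}$. Young's inequality gives $\langle\Phi\rangle\le C\langle Z^{8n-4}R^{-2\theta}\rangle$. By Eq. (15),
$$\langle\Phi\rangle\le Cs_0^{4n}\tau^{-\theta}+\text{negligible}.\tag{19}$$

To prove (i), put $r_1=s_0^{4n+1}$ and divide the sites into three classes.

- Sites with $|X|\le r_1$ form a fraction at most $C(r_1^2/\tau)^\gamma\le C\tau^{-\theta-\eta}$, by Eq. (15) and the choice of $\eta$.
- Sites with $|X|>r_1$ and $|\sigma|\le|X|/2$ have $\Phi\ge c|X|^\alpha\ge cr_1$. By Eq. (19), their fraction is also at most $C\tau^{-\theta-\eta}$.
- At the remaining sites, $|A^{-1}|\le C(\tau/R^2)^\theta$.

On the first two classes $|A^{-1}|^{1+\eta}\le C\tau^{\theta+\theta\eta}$, so their contribution is bounded. The third is bounded by Eq. (15), since $\theta(1+\eta)\le\gamma$.

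For (ii), note that $\sigma$ minimizes $\langle V_1^*\rangle$ among fields with $\nabla^*\sigma=f$. Comparison with the Gaussian field $\nabla(\nabla^*\nabla)^{-1}f$ gives $\mathbb E|\sigma|^\alpha\le C\tau^{\alpha/2}$. This suffices because $2\theta(1+\eta)\le\alpha$.

For (iii), Eqs. (15) and (16) show that $R/\sqrt\tau$ stays away from $0$ and $\infty$ in probability. Equation (19) gives $\mathbb E\Phi\to0$, so $y/\sqrt\tau\to0$ in probability. Since $A^{-1}=c_LD^2v(0,\sigma)$ and $s_0/\tau\to0$, the claim follows from the derivative bounds of Lemma 1. ∎

#### 4. Effective stiffness

The next lemma says that the random medium $A$ has effective stiffness one.

**Lemma 5.** *For every $\nu>0$ and $i=1,2$, there are stationary fields $Y^i$ and $\chi^i$ with the following properties, where $Q^i=e_i+\nabla\chi^i$.*

(a) *$\nabla^*Y^i=0$, and $Y^i-e_i$ contains only wave vectors $|q|\ge e^{s_0}/L$.*

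(b) *$Y^i$ and $Q^i$ have moments bounded uniformly in $L$, and $\chi^i/L$ is negligible.*

(c) *$\limsup_{L\to\infty}\mathbb E|AQ^i-Y^i|^2_{A^{-1}}\le\nu$.*

*Proof.* Run Eq. (12) twice with the same noise, from $0$ and from $p=\lambda e_i$, where $\lambda=\tau^{1/4}$. Set
$$Y_s=(X_s^p-X_s)/\lambda,\qquad\chi_s=c_L(\tilde u_s^p-\tilde u_s)/\lambda,\qquad Q_s=e_i+\nabla\chi_s .$$
We shall stop at a scale $s$ whose ratio $s/\tau$ is small but independent of $L$. Property (a) holds by construction. By BDG and Eq. (10), $\chi_s/L$ is negligible.

The martingale $Y_s(x)$ has variance rate at most $Cs^{-1}\sum_y\rho_s(x-y)^2|Y_s(y)|^2$. By BDG, stationarity and Gronwall's lemma, its $L^m$ norm is at most $C_m(\tau/s)^{C_m}$. Equation (14), Taylor's formula and $c_LDv(\tau,p)/\lambda\to e_i$ then give
$$Q_s=c_LB_sY_s+o(1)\quad\text{in every }L^m.\tag{20}$$
This proves (b). Property (a) implies $\langle Y_s\cdot Q_s\rangle=1$. Hence $\mu_s=c_LR_s^{-2\theta}|Y_s|^2$ satisfies
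$$\limsup_{L\to\infty}\mathbb E\mu_s\le C_0,\tag{21}$$
where $C_0$ does not depend on the ratio $s/\tau$.

*Error due to stopping.* In the integrand of (c), replace $A^{-1}$ by $c_LB_{s_0}$ and $Q_s$ by $c_LB_sY_s$. The change tends to zero in probability, by Lemma 4(iii) and Eq. (20). Both integrands are uniformly integrable, by (b), Lemma 4 and Eqs. (15) and (16). Therefore
$$\mathbb E|AQ_s-Y_s|^2_{A^{-1}}\le C\,\mathbb E[\mu_s\Theta]+o(1),\qquad\Theta=\frac{|B_s-B_{s_0}|^2}{|B_s||B_{s_0}|}.$$

Let $\Delta=|X_{s_0}-X_s|+\sqrt s$. If $\Delta\le R_s/4$, Lemma 1 gives $\Theta\le C\Delta^2/R_s^2$. The opposite event has conditional probability at most $Cs/R_s^2$. Moreover, $\Theta\le C(R_s/R_{s_0})^{2\theta}+C(R_{s_0}/R_s)^{2\theta}$ always holds. By Eqs. (15) and (16), $\mathbb E_s\Theta^{\gamma/\theta}$ is bounded up to a negligible term. With $\delta=\min(\theta,1-\theta/\gamma)$, Hölder's inequality gives
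$$\mathbb E|AQ_s-Y_s|^2_{A^{-1}}\le C\,\mathbb E\big[\mu_s(s/R_s^2)^\delta\big]+o(1).\tag{22}$$

*Choice of the scale.* Fix a large integer $M$. Let $s_k=M^{-4k}\tau$ for $1\le k\le M$, and let $s'=M^{-4M-4}\tau$. The events
$$\mathcal A_k=\{\sqrt{s_k}/M\le R_{s'}<M\sqrt{s_k}\}$$
are disjoint. By Eq. (21), for large $L$ one of them, say $\mathcal A$, has $\mathbb E[\mu_{s'}\mathbf 1_{\mathcal A}]\le2C_0/M$. Let $s$ be the corresponding $s_k$.

Since $Y_s=\mathbb E_sY_{s'}$, the Cauchy–Schwarz inequality on $\mathcal A$ and on its complement gives
$$c_L|Y_s|^2\le2\,\mathbb E_s[\mu_{s'}\mathbf 1_{\mathcal A}]\;\mathbb E_sR_{s'}^{2\theta}+2\,\mathbb E_s\mu_{s'}\;\mathbb E_s[R_{s'}^{2\theta}\mathbf 1_{\mathcal A^c}].$$
Off $\mathcal A$ we have $R_{s'}^{2\theta}\le M^{-2\theta}s^\theta+R_{s'}^{2\theta}(R_{s'}/M\sqrt s)^{2\delta}$. Equation (16) therefore gives
$$\mathbb E_sR_{s'}^{2\theta}\le CR_s^{2\theta},\qquad\mathbb E_s[R_{s'}^{2\theta}\mathbf 1_{\mathcal A^c}]\le CM^{-2\delta}R_s^{2\theta}(R_s^2/s)^\delta .$$
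The right side of Eq. (22) is thus at most $C(M^{-1}+M^{-2\delta})+o(1)$, with $C$ independent of $M$. Taking $M$ large proves (c). ∎

We now modulate these fields. Let $\mathcal T_N$ be the space of zero-mean functions with wave vectors $|q|\le N/L$, where $N$ is fixed. For $w\in\mathcal T_N$, put $[w]=\max_x|\nabla w|$. The second differences of $w$ are at most $C_N[w]/L$. Define
$$\tilde w=w+\sum_i\chi^i\nabla_iw,\qquad\mathcal J=\sum_iY^i\nabla_iw+\mathcal J',$$
where $\mathcal J'$ is the gradient field that makes $\nabla^*\mathcal J=\nabla^*\nabla w$.

By (a) and the discrete product rule, $\nabla^*\mathcal J'$ has norm at most $C_N[w]L^{-1}\sum_i\|Y^i-e_i\|$. It contains only wave vectors $|q|\ge e^{s_0}/2L$, so $\|\mathcal J'\|/[w]$ is negligible. By (b), so are $\|\tilde w-w\|/(L[w])$ and $|\nabla\tilde w-\sum_iQ^i\nabla_iw|/[w]$. These bounds are uniform in $w$. With (c), we obtain for all $w\in\mathcal T_N$
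$$\big\langle|A\nabla\tilde w-\mathcal J|^2_{A^{-1}}\big\rangle\le\mathcal N[w]^2,\qquad\limsup_{L\to\infty}\mathbb E\,\mathcal N\le C\nu,\tag{23}$$
where the random variable $\mathcal N$ does not depend on $w$.

#### 5. Global width

On zero-mean functions, let
$$\mathcal G=L^{-2}(\nabla^*A\nabla)^{-1},\qquad\mathcal G_0=L^{-2}(\nabla^*\nabla)^{-1}.$$
Then $\partial\bar u/\partial f=L^2\mathcal G/c_L$ and $U_\infty=L^2\mathcal G_0f/c_L$. Both $\bar u$ and $U_\infty$ are odd in $f$, so they have zero expectation. The Gaussian Poincaré inequality gives
$$\mathbb E\|\bar u-U_\infty\|^2\le\frac{\kappa^2L^2}{c_L^2}\,\mathbb E\|\mathcal G-\mathcal G_0\|_{\rm HS}^2,\tag{24}$$
where HS denotes the Hilbert–Schmidt norm. We show that the last expectation tends to zero.

Since $\mathcal G\le Cc_L\mathcal G_0$, we always have $\|\mathcal G\|_{\rm HS}\le Cc_L$. We may therefore restrict to the event of Lemma 4(i).

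*Short wavelengths.* Thomson's principle gives
$$\langle\varphi\,\mathcal G\varphi\rangle\le\langle|A^{-1}|\,|j_\varphi|^2\rangle,\qquad j_\varphi=L^{-1}\nabla(\nabla^*\nabla)^{-1}\varphi .$$
Let $\Pi_k$ project on the shell $2^k\le L|q|/2\pi<2^{k+1}$. Applying the bound to plane waves yields ${\rm tr}(\Pi_k\mathcal G)\le C$.

For a unit vector $\varphi$ in this shell, $\|j_\varphi\|\le C2^{-k}$ and $\max|j_\varphi|\le C$. Hölder's inequality then gives $\|\Pi_k\mathcal G\Pi_k\|_{\rm op}\le C2^{-ck}$. Since $\mathcal G$ is positive,
$$\|\Pi_k\mathcal G\Pi_{k'}\|^2_{\rm HS}\le{\rm tr}(\Pi_k\mathcal G)\,\|\Pi_{k'}\mathcal G\Pi_{k'}\|_{\rm op}\le C2^{-ck'}\qquad(k\le k').$$
This is summable over $k\le k'$. Hence $\|\mathcal G\|_{\rm HS}\le C$, and short wavelengths contribute a uniformly small tail. The same is true of $\mathcal G_0$. In particular, every zero-mean $w$ satisfies
$$\|w\|^2\le CL^2\langle|\nabla w|_A^2\rangle.\tag{25}$$

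*Long wavelengths.* For a unit vector $\varphi\in\mathcal T_N$, take $w=L\mathcal G_0\varphi$, so that $[w]\le C_N$. The function $w^*=L\mathcal G\varphi$ solves $\nabla^*A\nabla w^*=\nabla^*\mathcal J$. Testing this equation with $w^*-\tilde w$ and using Eq. (23) gives $\langle|\nabla(w^*-\tilde w)|^2_A\rangle\le C_N\mathcal N$.

Since $\nu$ is arbitrary, Eq. (25) shows that $\|(\mathcal G-\mathcal G_0)\varphi\|\to0$ in probability. With the tail bound and bounded convergence, the right side of Eq. (24) is $o(L^2/c_L^2)$.

*Removal of the regularization.* By Lemma 4(i), outside a negligible event,
$$\langle\mathbf 1_{|\nabla\bar u|\le2}\rangle\le Cc_L^{-1-\eta}.\tag{26}$$
Subtract the equations for $u_\infty$ and $\bar u$, test with their difference, and use Eq. (9). This gives $c_L\langle|\nabla(u_\infty-\bar u)|_A^2\rangle\le C\langle\mathbf 1_{|\nabla\bar u|\le1}\rangle$. Thus $\|u_\infty-\bar u\|^2$ is always at most $CL^2$. By Eqs. (25) and (26), it is at most $CL^2c_L^{-2-\eta}$ outside a negligible event. We conclude that
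$$\mathbb E\|\bar u-U_\infty\|^2+\mathbb E\|u_\infty-U_\infty\|^2=o(L^2/c_L^2).\tag{27}$$

### B. Dynamic solution

#### 1. Times of order $L^2/c_L$

Fix $T$, $N$ and $\nu$, and let $\Pi$ project on $\mathcal T_N$. Define
$$w(t)=-e^{-tc_L\nabla^*\nabla}\,\Pi U_\infty,\qquad\bar w(t)=\bar u+\tilde w(t),\qquad\delta u=u-\bar w .$$
The variable $Z_N=c_L\sup_t[w(t)]$ has bounded moments. Since $\nabla^*(\sigma+c_L\mathcal J)=f-\partial_tw$, Eq. (2) gives
$$\partial_t\delta u=-\nabla^*\big[DV(\nabla u)-DV_1(\nabla\bar w)+\mathcal M\big]+\partial_t(w-\tilde w),$$
where $\mathcal M=DV_1(\nabla\bar w)-\sigma-c_L\mathcal J$. Multiplying by $\delta u$ and using Eq. (9) and Young's inequality, we find
$$\frac d{dt}\|\delta u\|^2\le C\left\langle\frac{|\mathcal M|^2}{(1+|\nabla\bar w|)^{2n-2}}\right\rangle+C\langle\mathbf 1_{|\nabla\bar w|\le1}\rangle+2\|\delta u\|\,\|\partial_t(w-\tilde w)\|.\tag{28}$$

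By Lemma 5(b), $|\nabla\tilde w(x,t)|\le\varepsilon(x)$ for all $t$, where $c_L\varepsilon(x)$ has bounded moments. The event $\varepsilon(x)>1$ is negligible. By Hölder's inequality and Lemma 4(ii), such sites contribute to the first two terms an amount whose mean decays faster than every power of $\tau$.

At the other sites, $(1+|\nabla\bar w|)^{2n-2}\asymp c_L|A|$, and Taylor's formula gives
$$\big|\mathcal M-c_L(A\nabla\tilde w-\mathcal J)\big|\le Cc_L|A|\varepsilon^2 .$$
We can now bound the three terms of Eq. (28).

- By Eq. (23), the first is at most $C\mathcal NZ_N^2/c_L+Cc_L\langle|A|\varepsilon^4\rangle$. The last quantity has mean $O(c_L^{-3})$.
- The second is $o(1/c_L)$, by Eq. (26).
- In the third, $L\|\partial_t(w-\tilde w)\|$ is negligible, uniformly in $t$.

With $t_0=TL^2/c_L$, Gronwall's lemma yields
$$\sup_{t\le t_0}\|\delta u(t)\|^2\le e^T\left\{\|\delta u(0)\|^2+T\big[C\mathcal NZ_N^2+o(1)\big]\frac{L^2}{c_L^2}\right\},$$
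where $o(1)$ tends to zero in probability.

Both $\|\delta u(0)\|$ and $\|u-U-\delta u\|$ are bounded by
$$\|\bar u-U_\infty\|+\sup_t\|\tilde w-w\|+\|(1-\Pi)U_\infty\| .$$
The first two terms are $o(L/c_L)$ in mean square, and the third has mean square at most $CL^2/(Nc_L)^2$. Let $L\to\infty$, then $\nu\to0$, then $N\to\infty$. We obtain $(c_L/L)\sup_{t\le t_0}\|u-U\|\to0$ in probability.

#### 2. Late times

Equation (2) is the gradient flow of a convex energy, so $\|u(t)-u_\infty\|$ is nonincreasing. For $t\ge t_0$ this gives
$$\|u(t)-U(t)\|\le\|u(t_0)-U(t_0)\|+2\|u_\infty-U_\infty\|+2e^{-T}\|U_\infty\| .$$
Letting $T\to\infty$ extends the convergence in probability to all times.

Finally, $\sup_t\|u-U\|\le2\|u_\infty\|+\|U_\infty\|$. By Eq. (27), the square of this bound, multiplied by $c_L^2/L^2$, is uniformly integrable. Equation (6) follows, and the theorem is proved. ∎

## V. DISCUSSIONS

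### A. Relation to random matching

Reference [6] shows that the optimal matching of two samples of $N$ uniform points on the unit torus, with cost $|x-y|^\alpha$, has mean cost per point asymptotic to $K_n(\ln N/2\pi N)^{\alpha/2}$. Equation (8) shows that the same number fixes the width of an elastic sheet.

The lower bound in Eq. (4) also has a physical meaning. The self-consistent harmonic approximation replaces $D^2V$ by its average over Gaussian slopes. It reproduces Eq. (5) with $(n!)^{-1/(2n-1)}$ in place of $K_n$. It therefore gives the correct exponent $\theta$ and an upper bound on the stiffness.

### B. Local slopes and crossover

The theorem implies $W/L\to0$, so the sheet is macroscopically flatter than power counting suggests. Its local slopes nevertheless diverge. By Lemma 4, the stress at a typical site is of order $\sqrt{\ln L}$, so the slope is of order $(\ln L)^{1/(4n-2)}$. The small-gradient approximation, whose failure in $d=1$ was pointed out in Ref. [2], thus also fails in $d=2$, although very slowly.

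Setting $c_L=c_2$ suggests the crossover size
$$\ln L_{\rm anh}\sim\frac{c_2^{(2n-1)/(n-1)}}{\kappa^2\,c_{2n}^{1/(n-1)}} .$$
This is only an estimate, since the theorem keeps the couplings fixed. It indicates that at weak disorder the harmonic regime can persist up to exponentially large sizes.

## VI. CONCLUSIONS

In two dimensions, the ALM behaves at the scale of the system as a harmonic Larkin model whose elastic constant is generated by the disorder and diverges as $(\ln L)^{(n-1)/(2n-1)}$. This gives the logarithmic corrections to both laws in Eq. (1), the exact amplitude of the width, and its relaxation function. The result includes the purely anharmonic model.

The proof assumes Gaussian forces and an energy that depends only on $|\nabla u|$. It gives no rate of convergence, and for $t\ll L^2/c_L$ it shows only that $W=o(L/c_L)$. It would be interesting to determine the growth law at these earlier times, and the structure factor at $|q|=L^{-b}$ with $0<b<1$, where we expect the effective stiffness to remain random.

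## APPENDIX: ESTIMATES FOR THE FLOW

We prove Lemma 1. The initial datum is smooth and radial. It satisfies $V_1^*\simeq r^\alpha/\alpha$ at infinity, $D^2V_1^*\asymp(1+r)^{-2\theta}I$, and $|D^kV_1^*|\le C_k(1+r)^{\alpha-k}$. Its ratio $\omega$ lies in $[\Lambda^{-2},1]$ and tends to $\Lambda^{-2}$ as $r\to\infty$.

*Truncated equation.* Let $F(B)$ be the minimum of $\frac12{\rm tr}(\Sigma B)$ over symmetric $\Sigma$ with $\det\Sigma=1$ and $(2\Lambda)^{-1}\le\Sigma\le2\Lambda$. This function is concave, uniformly elliptic and homogeneous of degree one. It equals $\sqrt{\det B}$ when $B>0$ has eigenvalue ratio at most $4\Lambda^2$.

The equation $\partial_sv=F(D^2v)$ with datum $V_1^*$ has a unique viscosity solution of polynomial growth. It is $v(s,X)=\inf\mathbb E\,V_1^*(X+M_s)$, where the infimum runs over continuous martingales with $M_0=0$ and covariance rates $\Sigma$ as above [12]. Hence $v$ is radial and $V_1^*\le v\le CR^\alpha$.

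We use the Evans–Krylov theorem [13]. For concave uniformly parabolic equations, it bounds the parabolic $C^{2,b}$ norm in a smaller cylinder by the supremum norm in a larger one, for some $b>0$. The bound holds up to the initial time if the $C^3$ norm of the datum is added.

Apply it on a cylinder of radius comparable to $R$ around $(s,X)$, after rescaling. If $s\ge R^2/2$, we use the interior estimate. Otherwise the rescaled datum has bounded derivatives on the relevant ball. In both cases, for $|s-s'|\le1$,
$$|D^2v|\le CR^{-2\theta},\qquad|D^2v(s,X)-D^2v(s',X)|\le CR^{-2\theta}\big(|s-s'|/R^2\big)^{b/2}.\tag{A1}$$

*The truncation is inactive.* Suppose that $v_r/r>0$ and $\omega\in[\Lambda^{-2},1]$ for $s\le S$. This holds for $S=0$.

For $r\ge C\sqrt{1+s}$ we have $v(s,r)-v(s,0)\ge cr^\alpha$, so convexity gives $v_r\ge cr^{\alpha-1}$ there. Since $\omega\le1$, the function $v_r/r$ is nonincreasing in $r$. Hence $D^2v\ge cR^{-2\theta}I$ everywhere, with $c$ independent of $S$.

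By Eq. (A1), the Hessian remains positive, with eigenvalue ratio below $4\Lambda^2$, up to time $S+\epsilon$, where $\epsilon$ does not depend on $S$. On this interval $v$ solves the Monge–Ampère flow, and it is smooth by Schauder theory.

Put $\varpi=\sqrt\omega$. Differentiating $\partial_sv=\varpi v_r/r$ gives $\partial_s\ln v_r=r^{-2}(\varpi^3-\varpi+r\varpi_r)$. Since $\omega=r\partial_r\ln v_r$, it follows that
$$2\varpi\,\partial_s\varpi=\varpi_{rr}+\frac{3\varpi^2-2}{r}\,\varpi_r+\frac{2\varpi(1-\varpi^2)}{r^2}.\tag{A2}$$
We have $\varpi=1$ at $r=0$. By Eq. (A1), $\varpi\to\Lambda^{-1}$ as $r\to\infty$, uniformly on the time interval.

A minimum below $\Lambda^{-1}$ would therefore be attained at some $s>0$ and $0<r<\infty$. There the left side of Eq. (A2) is nonpositive and the right side is positive, a contradiction. A maximum above $1$ is excluded in the same way. The hypothesis thus extends to $S+\epsilon$, and by iteration to all times. Schauder estimates on the rescaled cylinders give the bounds on $D^3v$ and $D^4v$.

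*Large $s$.* The functions $\lambda^{-\alpha}v(\lambda^2s,\lambda X)$ solve the same truncated equation, and their data tend to $r^\alpha/\alpha$ as $\lambda\to\infty$. By the control formula they converge to the solution $v_*$ with this datum. The derivative bounds make the convergence locally $C^2$ for $s>0$. Hence $v_*$ is strictly convex and solves the Monge–Ampère flow.

By uniqueness, $v_*$ is self-similar, so we may write
$$v_*=\alpha^{-1}(2s)^{\alpha/2}\phi\big(r/\sqrt{2s}\big).$$
The profile $\phi$ solves Eq. (3). Therefore $D^2v_*(s,0)=K_n(2s)^{-\theta}I$, which gives the last assertion of the lemma. ∎
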